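\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{const}[theorem]{Construction}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\vmat}[1]{\begin{vmatrix} #1 \end{vmatrix}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{Distance-Biregular Graphs from Orthogonal Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short counting proofs for the distance-biregular graphs of Fern\'andez, Ihringer, Lato, and Munemasa. Their hyperoval family and their generalization of Delorme's construction both come from orthogonal arrays in which two rows agree in $0$ or $d$ places. Each then follows from a single count, and no spectral theory is needed. We also reprove their theorem on derived graphs and sharpen their non-existence condition, which rules out two open cases, on $288+120$ and $945+245$ vertices.
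\end{abstract}

\section{Introduction}

Distance-biregular graphs were introduced by Delorme~\cite{Del} and by Godsil and Shawe-Taylor~\cite{GST}. They include the incidence graphs of partial geometries and thick generalized polygons, but few non-regular examples with diameter four and girth four are known.

Fern\'andez, Ihringer, Lato, and Munemasa~\cite{FILM} recently added to the list. Their main result is that for every $q=2^m$ with $m\ge2$, a hyperoval gives a distance-biregular graph with intersection array
\begin{equation}\label{main}
\vmat{q+2; & 1, & 2, & \frac{q(q+1)}{4}, & q+2\\[2pt] \frac{q(q-1)}{2}; & 1, & \frac q2, & q+1, & \frac{q(q-1)}{2}}.
\end{equation}
They also extend a construction of Delorme from maximal arcs to families of subspaces, and so obtain a sporadic graph from Mathon's perp system~\cite{DDHM}.

The proofs in~\cite{FILM}, which are the only ones we know of, compute the valencies and three intersection numbers and then apply a criterion~\cite[Theorem~4.7]{FILM}. That criterion is proved with orthogonal polynomials, a cospectrality argument, and the spectral excess theorem of Lato~\cite{Lat}. One of the two proofs given for~\eqref{main} also uses the theory of $2$-$Y$-homogeneous graphs of Fern\'andez and Penji\'c~\cite{FP}.

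In this paper we view both constructions as orthogonal arrays. The only number left to compute is the index of the array. For the subspace construction it is the size of a kernel. For the hyperoval family it comes from sorting $q$ linear forms into pairs. The valencies and all other intersection numbers follow from it.

The ingredients are classical. Counting shortest paths from both ends gives the identity $c_2^Yc_3^Y=c_2^Zc_3^Z$ of~\cite{Del,GST}. Fern\'andez, Maksimovi\'c, and Rukavina~\cite[Section~4]{FMR} used this count to show that certain quasi-symmetric designs have distance-biregular incidence graphs, and Lemma~\ref{paths} is a symmetric form of their result. The pairing argument is a coordinate version of the computation of $c_2^Z$ in~\cite[Theorem~6.4]{FILM}. Our contribution is to show that these two counts are a complete proof, with no need for spectra, homogeneity, or the enumeration of interior and exterior points.

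Section~\ref{defs} fixes notation, and Section~\ref{props} proves two short lemmas. Section~\ref{delorme} treats the subspace construction and Section~\ref{direct} the hyperoval family, which completes the proof of the main results. The rest of the paper is not needed for them. In Section~\ref{triple} we prove the general theorem of~\cite{FILM} on derived graphs, and in Section~\ref{feasible} we sharpen the non-existence condition. The only outside result we use is the existence of Mathon's perp system, and it enters only in Example~\ref{mathon}.

\section{Distance-Biregular Graphs}\label{defs}

Let $G=(Y\cup Z,E)$ be a finite bipartite graph with cells $Y$ and $Z$. It is \emph{$(k,\ell)$-semiregular} if the vertices of $Y$ have valency $k\ge1$ and those of $Z$ have valency $\ell\ge1$. We write $N_i(u)$ for the set of vertices at distance $i$ from $u$.

A connected semiregular bipartite graph is \emph{distance-biregular} if, for $X\in\{Y,Z\}$, $u\in X$, and $w\in N_i(u)$, the number
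\[ c_i^X=|N_1(w)\cap N_{i-1}(u)| \]
depends only on $i$ and $X$. The other neighbours of $w$ lie in $N_{i+1}(u)$, and their number is denoted by $b_i^X$. All vertices of $X$ then have the same eccentricity $d_X$. The \emph{intersection array} is
\[ \vmat{k; & c_1^Y, & \ldots, & c_{d_Y}^Y\\[2pt] \ell; & c_1^Z, & \ldots, & c_{d_Z}^Z}. \]

\section{Properties}\label{props}

\subsection{Paths of Length Three}

\begin{lemma}[cf.~\cite{FMR}]\label{paths}
Let $G=(Y\cup Z,E)$ be $(k,\ell)$-semiregular and not complete bipartite, and let $\alpha,\beta,\tau$ be positive integers. Suppose that two distinct vertices have $0$ or $\alpha$ common neighbours if they lie in $Y$, and $0$ or $\beta$ if they lie in $Z$. Suppose also that any nonadjacent $y\in Y$ and $z\in Z$ are joined by exactly $\tau$ paths of length three. Then $G$ is distance-biregular with intersection array
\[ \vmat{k; & 1, & \alpha, & \tau/\alpha, & k\\ \ell; & 1, & \beta, & \tau/\beta, & \ell}, \]
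except that the first line ends one entry earlier if $\tau/\alpha=\ell$, and the second does if $\tau/\beta=k$.
\end{lemma}

\begin{proof}
Let $u\in Y$. Clearly $c_2^Y=\alpha$. Since $\tau>0$, the set $N_3(u)$ is the nonempty set $Z\setminus N_1(u)$. So every vertex is within distance four of $u$, and a vertex of $N_4(u)$ has all its $k$ neighbours in $N_3(u)$. If $w\in N_3(u)$, then each neighbour of $w$ in $N_2(u)$ lies on exactly $\alpha$ of the $\tau$ shortest paths from $u$ to $w$. Hence $c_3^Y=\tau/\alpha$, and $N_4(u)$ is empty precisely when $\tau/\alpha=\ell$. The same argument applies to $Z$.
\end{proof}

The criterion~\cite[Theorem~4.7]{FILM} is a special case, with $\tau=c_2^Yc_3^Y$.

\subsection{Orthogonal Arrays}

Let $Y$ be a finite set, and let $f_i\colon Y\to A_i$ for $1\le i\le s$ be maps to sets of size $v$, where $s,v\ge2$. The \emph{graph of} $f_1,\ldots,f_s$ has cells $Y$ and $Z=\{(i,a): 1\le i\le s,\ a\in A_i\}$, with $y$ adjacent to $(i,a)$ when $f_i(y)=a$. Condition (A) below says that the table of values $f_i(y)$ is an orthogonal array of strength two and index $\mu$.

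\begin{lemma}\label{array}
Suppose that there are positive integers $\mu$ and $d$ such that
\begin{enumerate}
\item[\rm(A)] for $i\ne j$, $a\in A_i$, and $b\in A_j$, exactly $\mu$ elements $y\in Y$ have $f_i(y)=a$ and $f_j(y)=b$;
\item[\rm(B)] any two distinct elements of $Y$ agree under exactly $0$ or $d$ of the maps.
\end{enumerate}
Then some two elements of $Y$ agree under none of the maps if and only if $s-1<dv$. In that case the graph of $f_1,\ldots,f_s$ is distance-biregular with intersection array
\[ \vmat{s; & 1, & d, & \mu(s-1)/d, & s\\ \mu v; & 1, & \mu, & s-1, & \mu v}. \]
\end{lemma}

\begin{proof}
Summing (A) over $b$ shows that the graph is $(s,\mu v)$-semiregular, and it is not complete bipartite as $v\ge2$. By (B) and (A), the conditions of Lemma~\ref{paths} on common neighbours hold with $\alpha=d$ and $\beta=\mu$. If $f_i(y)\ne a$, then the paths of length three from $y$ to $(i,a)$ are
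\[ y,\quad (j,f_j(y)),\quad y',\quad (i,a), \]
with $s-1$ choices for $j\neq i$ and then, by (A), $\mu$ choices for $y'$. So Lemma~\ref{paths} applies with $\tau=\mu(s-1)$. We have $\tau/\beta=s-1<s$, so $d_Z=4$. Finally, $d_Y=4$ means that some two elements of $Y$ agree under no map, and it is equivalent to $\mu(s-1)/d<\mu v$.
\end{proof}

\section{The Generalized Delorme Construction}\label{delorme}

\begin{const}[{\cite[Construction~5.1]{FILM}}]\label{constD}
Let $V=\F_q^n$, let $1\le h\le n/2$, and let $d\ge1$. Let $\cS^*$ be a family of $s\ge2$ subspaces of codimension $h$, any two of which meet in dimension $n-2h$. Suppose that each nonzero vector lies in $0$ or $d$ members of $\cS^*$, and that both values occur. Let $G$ be the incidence graph of the vectors of $V$ and the cosets of the members of $\cS^*$.
\end{const}

\begin{theorem}[{\cite[Theorem~5.2]{FILM}}]\label{thmD}
The graph of Construction~\ref{constD} is distance-biregular with intersection array
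\[ \vmat{s; & 1, & d, & q^{n-2h}(s-1)/d, & s\\ q^{n-h}; & 1, & q^{n-2h}, & s-1, & q^{n-h}}. \]
\end{theorem}

\begin{proof}
This is the graph of the quotient maps $V\to V/M$ for $M\in\cS^*$, and $v=q^h$. For $M\ne M'$, the linear map $V\to V/M\times V/M'$ has a kernel of dimension $n-2h$, so it is onto. Thus (A) holds with $\mu=q^{n-2h}$. Two vectors agree modulo $M$ when their difference lies in $M$. So (B) holds, and some two vectors agree under no map. Now apply Lemma~\ref{array}.
\end{proof}

\begin{example}\label{mathon}
The dual of Mathon's perp system~\cite{DDHM} consists of $21$ subspaces of dimension four in $\F_3^6$. Any two meet in dimension two, and each nonzero vector lies in $0$ or $3$ of them. Both values occur, since the subspaces cover $21\cdot80/3<3^6-1$ nonzero vectors. Theorem~\ref{thmD} gives the sporadic graph of~\cite{FILM}, with intersection array
\[ \vmat{21; & 1, & 3, & 60, & 21\\ 81; & 1, & 9, & 20, & 81}. \]
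\end{example}

\section{Derived Hyperovals}

\subsection{The Infinite Family}\label{direct}

A dual hyperoval in $PG(2,q)$ is given by $q+2$ pairwise independent linear forms on $\F_q^3$ such that each nonzero vector is a zero of exactly $0$ or $2$ of them. The following is~\cite[Construction~6.3]{FILM}, with the fixed point taken as the origin.

\begin{const}\label{constH}
Let $q=2^m$ with $m\ge2$, and let $f_1,\ldots,f_{q+2}$ be the forms of any dual hyperoval. Let $Y$ be the set of vectors at which no $f_i$ vanishes, and let $G$ be the graph of the maps $f_i\colon Y\to\F_q\setminus\{0\}$.
\end{const}

\begin{theorem}[{\cite[Theorems~6.2 and~6.4]{FILM}}]\label{thmH}
The graph of Construction~\ref{constH} is distance-biregular with intersection array~\eqref{main}.
\end{theorem}

\begin{proof}
Distinct $y,y'\in Y$ agree under $f_i$ when $f_i(y-y')=0$, so (B) holds with $d=2$.

Let $i\ne j$ and $a,b\ne0$. The equations $f_i=a$ and $f_j=b$ define an affine line $L$ that avoids the origin. Its direction is a zero of $f_i$ and $f_j$, and hence of no other form. So each of the other $q$ forms vanishes at exactly one point of $L$. Since a point of $L$ is a zero of $0$ or $2$ forms, these zeros fill exactly $q/2$ points. The remaining $q/2$ points of $L$ are the ones in $Y$, so (A) holds with $\mu=q/2$.

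As $q+1<2(q-1)$, Lemma~\ref{array} with $s=q+2$ and $v=q-1$ gives~\eqref{main}.
\end{proof}

The classical hyperoval shows that suitable forms exist for every such $q$.

\begin{example}
Identify $\F_q^3$ with the polynomials $g=ax^2+bx+c$, and take the $q+2$ pairwise independent forms $a$, $b$, and $g(t)$ for $t\in\F_q$. Let $g\ne0$. If $ab\ne0$, then $g$ has no roots or a pair of roots $t$ and $t+b/a$. If exactly one of $a,b$ is zero, then $g$ has exactly one root, since squaring permutes $\F_q$. If $a=b=0$, then $g$ has no roots. In each case $0$ or $2$ forms vanish at $g$. Here $Y$ is the set of irreducible quadratics over $\F_q$.
\end{example}

\subsection{Triple Intersection Numbers}\label{triple}

The graph of Construction~\ref{constH} is induced on $N_3(0)\cup N_4(0)$ in the graph of Construction~\ref{constD} with $\cS^*=\{\ker f_1,\ldots,\ker f_{q+2}\}$. There is a general theorem on such subgraphs in~\cite{FILM}, and it too follows from Lemma~\ref{paths}. We first prove what we need from Fern\'andez and Penji\'c~\cite{FP}. The variance argument is a standard one; see Curtin~\cite{Cur} for the distance-regular case.

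Let $G$ be distance-biregular, and let $2\le i<\min\{d_Y,d_Z\}$. Put $X=Y$ if $i$ is even and $X=Z$ if $i$ is odd, and define
\[ P=c_i^X(b_{i-1}^X-1),\qquad Q=b_i^X(c_{i+1}^X-1),\qquad R=b_i^Xc_i^X(c_2^Z-1),\qquad T=\frac{P+Q}{c_2^Y}. \]
The scalars of~\cite{FP,FILM} are then
\[ \Delta_i(Y)=\frac{PQ-TR}{b_i^Xc_i^X}\qquad\text{and, if $T>0$,}\qquad \gamma_i=\frac PT. \]
Fix $x\in X$ and $u\in N_i(x)$, so that $u\in Y$, and let $\cT=N_2(u)\cap N_i(x)$. For $y\in\cT$, let $\gamma(y)$ and $\delta(y)$ be the numbers of common neighbours of $u$ and $y$ in $N_{i-1}(x)$ and $N_{i+1}(x)$, respectively.

\begin{lemma}[cf.~\cite{FP}]\label{moments}
We have $|\cT|=T$ and, summing over $\cT$,
\[ \sum\gamma(y)=P,\qquad\sum\delta(y)=Q,\qquad\sum\gamma(y)\delta(y)=R. \]
If $\Delta_i(Y)=0$, then $\gamma(y)=\gamma_i$ for all $y\in\cT$.
\end{lemma}

\begin{proof}
Each of the $c_i^X$ neighbours $w$ of $u$ in $N_{i-1}(x)$ has $b_{i-1}^X-1$ neighbours in $\cT$. Each of the $b_i^X$ neighbours $w'$ of $u$ in $N_{i+1}(x)$ has $c_{i+1}^X-1$ neighbours in $\cT$. Each pair $w,w'$ has $c_2^Z-1$ common neighbours besides $u$, all in $\cT$. This gives the three sums. Since $\gamma(y)+\delta(y)=c_2^Y$, we get $|\cT|=T$ and $\sum\gamma(y)^2=c_2^YP-R$. Hence
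\[ T\sum\gamma(y)^2-\Big(\sum\gamma(y)\Big)^2=PQ-TR, \]
and the left side vanishes only if $\gamma(y)$ is constant.
\end{proof}

\begin{theorem}[{\cite[Theorem~6.1]{FILM}}]\label{derived}
Let $G$ be a $(k,\ell)$-semiregular distance-biregular graph with $d_Y=d_Z=4$ and $\Delta_3(Y)=0$. Put $\delta=c_2^Y-\gamma_3$, and suppose that $b_3^Z>\delta>0$. Then for each $z\in Z$, the subgraph $H$ induced on $N_3(z)\cup N_4(z)$ is distance-biregular with intersection array
\[ \vmat{b_3^Z; & 1, & \delta, & c_3^Y, & b_3^Z\\[2pt] \ell; & 1, & c_2^Z, & \delta c_3^Y/c_2^Z, & \ell}. \]
\end{theorem}

\begin{proof}
Write $b=b_3^Z$, $c=c_3^Y$, and $\beta=c_2^Z$. A vertex of $N_4(z)$ keeps all its neighbours in $H$. So $H$ is $(b,\ell)$-semiregular, and two vertices of $N_4(z)$ have $0$ or $\beta$ common neighbours. By Lemma~\ref{moments} with $i=3$ and $x=z$, two vertices of $N_3(z)$ at distance two in $G$ have exactly $\delta$ common neighbours in $H$, and other pairs have none. As $b>\delta$, the graph $H$ is not complete bipartite. If $u\in N_3(z)$ and $w\in N_4(z)$ are nonadjacent, then $c$ neighbours of $w$ are at distance two from $u$ in $G$, so $H$ has $c\delta$ paths of length three from $u$ to $w$. Thus Lemma~\ref{paths} applies with $\alpha=\delta$ and $\tau=c\delta$.

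Since $c<\ell$, the first line of the array has full length. For the second line we must show that $c\delta\ne\beta b$, a point left implicit in~\cite{FILM}. Lemma~\ref{moments} gives $P\delta=R$ and $T\delta=b(\ell-1)$. Counting common neighbours of pairs in $N_1(u)\cap N_4(z)$ gives $T\delta(\delta-1)=b(b-1)(\beta-1)$. Therefore
\[ \delta(\ell-\beta-1)=b(\beta-1)\qquad\text{and}\qquad(\delta-1)(\ell-1)=(b-1)(\beta-1), \]
and subtracting gives $\ell=\beta(\delta+1)$. If $c\delta=\beta b$, then the first equation becomes
\[ \beta(\beta\delta-1)=c(\beta-1). \]
So $\beta$ divides $c$, and $c<\ell$ gives $c\le\beta\delta$. The last display now forces $\delta=1$. Then $\beta b=c\le\beta$, contrary to $b>\delta$.
\end{proof}

\section{Feasible Parameters}\label{feasible}

By Lemma~\ref{moments}, if $\Delta_i(Y)=0$ and $T>0$, then $\gamma_i$ is an integer. This is the non-existence condition~\cite[Corollary~4.5]{FILM}. We can drop the hypothesis on $\Delta_i(Y)$ by using the device behind the block intersection polynomials of Cameron and Soicher~\cite{CS}.

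\begin{corollary}\label{ineq}
In the notation of Section~\ref{triple}, every integer $j$ satisfies
\[ F(j):=j(j+1)T+(c_2^Y-2j-1)P-R\ge0. \]
\end{corollary}

\begin{proof}
By Lemma~\ref{moments}, $F(j)=\sum_{y\in\cT}(\gamma(y)-j)(\gamma(y)-j-1)$, and a product of two consecutive integers is nonnegative.
\end{proof}

The table applies this with $i=2$, taking $Y$ to be the cell of larger valency. None of the six arrays belongs to a graph. The first four are excluded in~\cite[Section~7]{FILM}, and the last two are listed there as open.

\begin{center}
\small
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Intersection Array & Vertices & $P$ & $R$ & $T$ & $j$ & $F(j)$\\ \hline
$\vmat{45;&1,&9,&11,&45\\ 12;&1,&3,&33,&12}$ & $60+225$ & $90$ & $648$ & $50$ & $1$ & $-8$\\ \hline
$\vmat{96;&1,&16,&19,&96\\ 20;&1,&4,&76,&20}$ & $120+576$ & $288$ & $3840$ & $108$ & $2$ & $-24$\\ \hline
$\vmat{120;&1,&15,&17,&120\\ 18;&1,&3,&85,&18}$ & $144+960$ & $240$ & $3150$ & $128$ & $1$ & $-14$\\ \hline
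$\vmat{175;&1,&25,&29,&175\\ 30;&1,&5,&145,&30}$ & $210+1225$ & $700$ & $15000$ & $196$ & $3$ & $-48$\\ \hline
$\vmat{36;&1,&6,&10,&36\\ 15;&1,&3,&20,&15}$ & $120+288$ & $78$ & $360$ & $58$ & $1$ & $-10$\\ \hline
$\vmat{81;&1,&9,&15,&81\\ 21;&1,&3,&45,&21}$ & $245+945$ & $171$ & $1296$ & $131$ & $1$ & $-8$\\ \hline
\end{tabular}
\end{center}

\begin{thebibliography}{DDHM02}

\bibitem[CS07]{CS}
P.~J. Cameron and L.~H. Soicher.
\newblock Block intersection polynomials.
\newblock {\em Bulletin of the London Mathematical Society}, 39:559--564, 2007.

\bibitem[Cur98]{Cur}
B.~Curtin.
\newblock 2-homogeneous bipartite distance-regular graphs.
\newblock {\em Discrete Mathematics}, 187:39--70, 1998.

\bibitem[DDHM02]{DDHM}
F.~De~Clerck, M.~Delanote, N.~Hamilton, and R.~Mathon.
\newblock Perp-systems and partial geometries.
\newblock {\em Advances in Geometry}, 2(1):1--12, 2002.

\bibitem[Del94]{Del}
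C.~Delorme.
\newblock Distance biregular bipartite graphs.
\newblock {\em European Journal of Combinatorics}, 15(3):223--238, 1994.

\bibitem[FILM25]{FILM}
B.~Fern\'andez, F.~Ihringer, S.~Lato, and A.~Munemasa.
\newblock New constructions of distance-biregular graphs.
\newblock arXiv:2504.21488, 2025.

\bibitem[FMR23]{FMR}
B.~Fern\'andez, M.~Maksimovi\'c, and S.~Rukavina.
\newblock Characterizing bipartite distance-regularized graphs with vertices of eccentricity 4.
\newblock arXiv:2308.09011, 2023.

\bibitem[FP23]{FP}
B.~Fern\'andez and S.~Penji\'c.
\newblock On (almost) 2-$Y$-homogeneous distance-biregular graphs.
\newblock {\em Bulletin of the Malaysian Mathematical Sciences Society}, 46(2):56, 2023.

\bibitem[GST87]{GST}
C.~Godsil and J.~Shawe-Taylor.
\newblock Distance-regularised graphs are distance-regular or distance-biregular.
\newblock {\em Journal of Combinatorial Theory, Series B}, 43(1):14--24, 1987.

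\bibitem[Lat25]{Lat}
S.~Lato.
\newblock Polynomial characterizations of distance-biregular graphs.
\newblock {\em Journal of Graph Theory}, 109(3):282--293, 2025.

\end{thebibliography}

\end{document}
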